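\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\pO}{\partial\Omega}
\newcommand{\oO}{\overline\Omega}
\newcommand{\osc}{\operatorname{osc}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[Viscous Hamilton-Jacobi equation with large data]{The singular life of solutions with large data\\ for the superquadratic viscous Hamilton-Jacobi equation\\ in any space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $u_t-\Delta u=|\nabla u|^p$, $p>2$, with generalized homogeneous Dirichlet conditions, in an arbitrary smooth bounded domain of $\R^n$. We describe for all $t>0$ the singularities of the viscosity solution with initial data $\lambda\phi$. Here $\phi$ is any $C^2$ function which vanishes on the boundary and is positive somewhere, and $\lambda$ is large.

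At each boundary point, the boundary condition is lost exactly once and recovered exactly once. Loss follows gradient blow-up immediately, and regularization follows recovery immediately. Blow-up and regularization have the exact exponent $1/(p-2)$, while detachment and reconnection are linear. For nonradial solutions, this scenario was known only in one space dimension, for special data.

The last stage is universal: up to a time shift and an exponentially small error, all these solutions recover the boundary condition along the same orbit. We determine the regularization time up to $o(1)$. We also show, in any dimension, that blow-up without loss of boundary conditions has exponent at least $2/(p-2)$.

In place of zero-number arguments, we use the fact that $u-\sigma u_t$ is a subsolution for every real $\sigma$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge1$, be a smooth bounded domain and let $p>2$. We consider the viscous Hamilton-Jacobi problem
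\be\label{VHJ}
\begin{cases}
u_t-\Delta u=|\nabla u|^p,& t>0,\ x\in\Omega,\\
u=0,& t>0,\ x\in\pO,\\
u(0,x)=u_0(x),& x\in\Omega,
\end{cases}
\ee
with initial data in
$$X=\{u_0\in C^1(\oO);\ u_0=0\hbox{ on }\pO\}.$$
Three known facts outline the behavior of its solutions.

\begin{itemize}
\item[(a)] There is a maximal classical solution, with existence time $T^*$. For suitably large data, $T^*$ is finite and {\it gradient blow-up} (GBU) occurs, while $u$ stays bounded \cite{ABG,So}. The singularities lie on $\pO$ \cite{SZ}.

\item[(b)] The solution extends to a unique global viscosity solution, continuous up to the boundary \cite{BDL}. This extension may take positive values on $\pO$ \cite{PS1,QR}, which is called {\it loss of boundary conditions} (LBC).

\item[(c)] The solution eventually becomes classical again, boundary conditions included \cite{PZ}. We denote by $T^r$ the first time after which it remains so.
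\end{itemize}

Porretta and Souplet \cite{PS2} asked how a solution passes through these stages. In any dimension, they proved that $\|\nabla u(t)\|_\infty$ is at least of order $(T^*-t)^{-1/(p-2)}$ before $T^*$, and of order $(t-T^r)^{-1/(p-2)}$ after $T^r$. Their full answer concerns $n=1$ and symmetric unimodal data for which $u_t(0,\cdot)$ has at most four sign changes. In that class, a solution with LBC follows what we call the {\it standard scenario}:

\begin{itemize}
\item[-] GBU occurs once, with exponent $1/(p-2)$;
\item[-] the solution at once detaches from the boundary value, at a linear rate;
\item[-] it reconnects once, again at a linear rate;
\item[-] it is then regularized at once and forever, with exponent $1/(p-2)$.
\end{itemize}
The proofs count the zeros of $u_t$. For $n\ge2$, two problems were left open in \cite[Remark 2.1]{PS2}: the upper estimate of the GBU rate for nonradial solutions, and the behavior of solutions with LBC.

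The one-dimensional theory has since been developed by Mizoguchi and Souplet \cite{MS2}. The possible GBU and reconnection rates are $(T-t)^{-k/(p-2)}$ and $(T-t)^k$, where $k\ge1$ counts vanishing intersections with the singular steady state. Their results carry over to radial solutions. They also showed that, in any dimension, GBU and LBC may occur at arbitrarily many times \cite{MS1}. Thus the standard scenario cannot hold for all solutions.

Much less is known without symmetry. Filippucci, Pucci and Souplet \cite{FPS} found the GBU profile in the normal direction. Attouchi and Souplet \cite{AS}, extending the one-dimensional result of \cite{GH}, obtained the upper GBU rate for solutions which are {\it assumed} to increase in time near the boundary. They need $\Omega$ convex and $p<3$, or a ball or an annulus and $p\le3$; in general domains, for $p\le3$, they lose an arbitrarily small power. As they point out, the monotonicity assumption is hard to verify in the absence of a source term. We know of no result in the literature on the rates of detachment or reconnection, or on the upper regularization rate, for nonradial solutions with $n\ge2$.

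\smallskip

The purpose of this paper is to show that {\it the standard scenario holds at every boundary point, for every $C^2$ profile which is positive somewhere, as soon as the amplitude is large}. The result is valid for all $p>2$, in every dimension and every smooth bounded domain. It requires no symmetry, monotonicity, sign or genericity condition. This answers both problems of \cite{PS2} for large data. We show in addition that the way in which these solutions recover the boundary conditions depends only on $p$ and $\Omega$.

The main point is to find the sign of $u_t$ near the singularities without counting zeros. Since the nonlinearity is convex, $u-\sigma u_t$ is a subsolution of \eqref{VHJ} for each $\sigma\in\R$. If this subsolution is bounded above by a multiple of the distance to the boundary near a point where $u$ is singular, then $\sigma u_t>0$ near that point. For large data we prove such a bound, with $\sigma>0$, at every point where LBC begins. At the other end of the singular life, $u_t$ is negative because the solution has had time to reach an ergodic regime.

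\section{Main results}

We write $\nu$ for the inward unit normal, $d(x)$ for the distance to $\pO$, and
$$\beta=\frac1{p-1},\qquad q=\frac p{p-1}=1+\beta,\qquad U(s)=\frac{((p-1)s)^{1-\beta}}{p-2}.$$
Thus $U'(s)=((p-1)s)^{-\beta}$ and $U''+(U')^p=0$. By a {\it solution} we mean the global viscosity solution of \eqref{VHJ} for some $u_0\in X$.

\begin{defn}
A point $(t,x)\in(0,\infty)\times\pO$ is {\it regular} if, in some neighborhood of it, $\nabla u$ is bounded and $u$ vanishes on $\pO$. It is {\it detached} if $u(t,x)>0$. Otherwise it is a {\it transition point}.
\end{defn}

Near a regular point, $u$ is a classical solution up to the boundary.

\subsection{Description of the solutions with large data}

\begin{thm}\label{thm1}
For each $\Lambda>0$ there exists $M_1=M_1(p,\Omega,\Lambda)$ with the following property. Let $u_0\in X\cap C^2(\oO)$ satisfy
\be\label{large}
M:=\max u_0\ge M_1,\qquad \|u_0\|_{C^2(\oO)}\le\Lambda M .
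\ee

\begin{itemize}
\item[(i)] There exist $T_1,T_2\in C^1(\pO)$, with $0<T_1<T_2$, such that for every $x\in\pO$
$$(t,x)\hbox{ is regular if }t<T_1(x)\hbox{ or }t>T_2(x),\qquad u(t,x)>0\hbox{ if }T_1(x)<t<T_2(x).$$
In particular $T^*=\min T_1$ and $T^r=\max T_2$. Moreover $T_1\le C(p,\Omega)M^{1-p}$.

\smallskip
\item[(ii)] There exist positive functions $\ell_1,\ell_2\in C(\pO)$ such that, uniformly for $x\in\pO$,
\begin{align}
\partial_\nu u(t,x)&\sim\big[(p-2)\ell_1(x)(T_1(x)-t)\big]^{-1/(p-2)}, && t\to T_1(x)_-,\label{r1}\\
u(t,x)&\sim\ell_1(x)(t-T_1(x)), && t\to T_1(x)_+,\label{r2}\\
u(t,x)&\sim\ell_2(x)(T_2(x)-t), && t\to T_2(x)_-,\label{r3}\\
\partial_\nu u(t,x)&\sim\big[(p-2)\ell_2(x)(t-T_2(x))\big]^{-1/(p-2)}, && t\to T_2(x)_+.\label{r4}
\end{align}

\item[(iii)] Let $L_1$ be the minimum of $\ell_1$ on $\{T_1=T^*\}$ and $L_2$ the minimum of $\ell_2$ on $\{T_2=T^r\}$. Then
\begin{align}
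\|\nabla u(t)\|_\infty&\sim\big[(p-2)L_1(T^*-t)\big]^{-1/(p-2)}, && t\to T^*_-,\label{r5}\\
\|\nabla u(t)\|_\infty&\sim\big[(p-2)L_2(t-T^r)\big]^{-1/(p-2)}, && t\to T^r_+.\label{r6}
\end{align}

\item[(iv)] Uniformly for $x\in\pO$ and $T_1(x)\le t\le T_2(x)$, as $s\to0_+$,
$$u(t,x+s\nu)=u(t,x)+U(s)+O(s),\qquad\nabla u(t,x+s\nu)=U'(s)\nu+O(1).$$
\end{itemize}
\end{thm}

\begin{rem}
(a) If $\phi\in X\cap C^2(\oO)$ is positive somewhere, then $\lambda\phi$ satisfies \eqref{large} for all large $\lambda$, with a fixed $\Lambda$. If $\phi\le0$, no singularity occurs for any $\lambda>0$ (see Lemma \ref{barrier}). So the theorem covers every $C^2$ profile which can produce GBU.

(b) Even for $n=1$, the theorem goes beyond the class of data in \cite{PS2}, since $\phi$ may oscillate arbitrarily. On the other hand, we do not claim that $t\mapsto u(t,x)$ has a single local maximum, as it does in that class.
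\end{rem}

\subsection{Universality of the recovery of boundary conditions}

The second half of the scenario needs no bound on the derivatives of $u_0$.

\begin{thm}\label{thm2}
There exist positive constants $c_*,\mu,C,T_0,M_0$ and functions $\psi\in C(\oO)\cap C^2(\Omega)$, $\tau_*\in C(\pO)$, $W\in C(\R\times\oO)$, all depending only on $p$ and $\Omega$, with
$$\Delta\psi+|\nabla\psi|^p=-c_*,\qquad \min_{\pO}\psi=\min_{\pO}\tau_*=0,\qquad W(t)=\psi-c_*t\ \hbox{ for }t\le0,$$
such that the following holds for every $u_0\in X$ with $M:=\max u_0\ge M_0$.

\begin{itemize}
\item[(i)] There exists $T_2\in C^1(\pO)$ such that $(t,x)$ is detached for $CM^{1-p}\le t<T_2(x)$ and regular for $t>T_2(x)$. Properties \eqref{r3}, \eqref{r4} and \eqref{r6} hold, and $u_t<0$ in $[T_0,\infty)\times\Omega$.

\smallskip
\item[(ii)] The first contact time $T^c=\min T_2$ satisfies $|T^c-M/c_*|\le C$, and
\begin{align*}
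|T_2(x)-T^c-\tau_*(x)|&\le Ce^{-\mu M}, && x\in\pO,\\
\|u(t)-W(t-T^c)\|_\infty&\le Ce^{-\mu\min(t,M)}, && t\ge3.
\end{align*}
\end{itemize}
Moreover, for each $\phi\in X$ with $\max\phi>0$ there exists $\gamma_\phi\in\R$ such that
\be\label{Tr}
T^r(\lambda\phi)=\frac{\max\phi}{c_*}\,\lambda+\gamma_\phi+o(1),\qquad\lambda\to\infty.
\ee
\end{thm}

\begin{rem}
(a) The function $W$ is a locally uniform limit of time translates of solutions, and it is positive on $\pO$ for $t<0$. Hence $(c_*,\psi)$ is, up to a change of sign, the ergodic pair of the state constraint problem of Lasry and Lions \cite{LL}. Convergence to such a pair was proved by Tabet Tchamba \cite{TT} for equations whose source term keeps the boundary conditions lost forever. Here the ergodic regime is transient. Formula \eqref{Tr} makes precise, for large data, the waiting time for regularization found in \cite{PZ}.

(b) The function $\tau_*$ inherits the symmetries of $\Omega$, so it vanishes if $\Omega$ is a ball. In that case all boundary points recover the boundary condition within a time $Ce^{-\mu M}$ of each other, however asymmetric $u_0$ is.

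(c) Together with Lemma \ref{decay}, the theorem shows that after a time depending only on $p$ and $\Omega$, {\it every} solution has at most one transition at each boundary point, and that this transition obeys \eqref{r3}-\eqref{r4}.
\end{rem}

\subsection{GBU without LBC}

For $\phi\ge0$, $\phi\not\equiv0$, the smallest $\lambda$ for which $\lambda\phi$ leads to GBU gives a solution without LBC \cite{PS1}. Such solutions never have the standard rates.

\begin{thm}\label{thm3}
Let $u_0\in X$ and let $(T,x_0)$ be a transition point such that $u(t,x_0)=0$ for all $t$ close to $T$. Then there exists $c>0$ such that, for $t$ close to $T$,
$$\partial_\nu u(t,x_0)\ge c\,|t-T|^{-2/(p-2)},$$
where the left hand side may be infinite. In particular, every GBU solution without LBC satisfies $\|\nabla u(t)\|_\infty\ge c|t-T^*|^{-2/(p-2)}$ on both sides of $T^*$.
\end{thm}

For $n=1$ and special data, the rates were shown to be nonstandard in \cite[Theorem 2.6]{PS2}, and the exponent $2/(p-2)$ before $T^*$ was obtained in \cite{AS}. Our results leave open the behavior of solutions of intermediate amplitude.

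\medskip

Section \ref{S3} collects preliminary facts. Sections \ref{S4} and \ref{S5} contain the local analysis at the boundary, which reduces the rates to the sign of $u_t$. Section \ref{S6} gives a Harnack inequality up to the boundary. The sign of $u_t$ is determined for small times in Section \ref{S7}, and for large times in Section \ref{S8}, where Theorems \ref{thm1} and \ref{thm2} are proved. Theorem \ref{thm3} is proved in Section \ref{S9}.

\section{Preliminary facts}\label{S3}

Fix $\delta_0>0$ such that $(s,x)\mapsto x+s\nu(x)$ is a diffeomorphism from $[0,\delta_0]\times\pO$ onto $\{d\le\delta_0\}$. We set
$$Q_r=Q_r(t_0,x_0)=(t_0-r^2,t_0+r^2)\times(\Omega\cap B_r(x_0)),\qquad \cP v=v_t-\Delta v-|\nabla v|^p.$$
Subsolutions and supersolutions are $C^{1,2}$ functions with $\cP v\le0$ and $\cP v\ge0$, respectively. The equation is invariant under $u\mapsto r^{\beta-1}u(r^2t,rx)$. The linearized operator at a solution $u$ is
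$$\cL w=w_t-\Delta w-b\cdot\nabla w,\qquad b=p|\nabla u|^{p-2}\nabla u.$$
We have $\cL u_t=0$, $\cL u_{x_i}=0$ and $\cL u=-(p-1)|\nabla u|^p$.

Define $f_k$ by $f_k(0)=f_k'(0)=0$ and $f_k''(z)=p(p-1)\min(z,k)^{p-2}$. Then $F_k(\xi)=f_k(|\xi|)$ is convex and increases to $|\xi|^p$, and
\be\label{fk}
zf_k'(z)\ge2f_k(z),\qquad f_k'(z)\ge p\min(z,k)^{p-2}z.
\ee
Let $u_k$ be the global classical solution of \eqref{VHJ} with $|\nabla u|^p$ replaced by $F_k(\nabla u)$. The next statement is contained in \cite[Section 3 and Lemma 10.1]{PS2}.

\begin{prop}\label{known}
Let $u_0\in X$.
\begin{itemize}
\item[(i)] We have $u\in C([0,\infty)\times\oO)\cap C^{1,2}((0,\infty)\times\Omega)$ and $u\ge0$ on $\pO$.
\item[(ii)] The $u_k$ increase to $u$ and converge in $C^{1,2}_{loc}((0,\infty)\times\Omega)$. For each $t_1<T^*$, we have $u_k=u$ on $[0,t_1]$ when $k$ is large.
\item[(iii)] For each $t_1>0$ there exists $C=C(u,t_1)$ such that, for $t\ge t_1$,
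\be\label{basic}
|u_t|\le C,\qquad|\nabla u|\le Cd^{-\beta},\qquad |b|\le C/d.
\ee
\end{itemize}
\end{prop}

Also $u\ge e^{t\Delta}u_0\ge-Cd$, where $e^{t\Delta}$ is the Dirichlet heat semigroup.

In a bounded space-time domain, a subsolution $v_1$ and a supersolution $v_2$ which are ordered on the parabolic boundary are ordered inside. Indeed, $v_1-v_2-\eps t$ cannot have an interior maximum. Since $u_k$ is a subsolution which vanishes on $\pO$, we obtain, for any supersolution $\bar v$ continuous on $[t_1,t_2]\times\oO$:
\be\label{CP}
\bar v\ge0\hbox{ on }\pO,\quad \bar v(t_1)\ge u(t_1)\quad\Longrightarrow\quad\bar v\ge u\hbox{ on }[t_1,t_2]\times\oO.
\ee
In particular $\max u(t)$ is nonincreasing, and so is the uniform distance between time translates of two solutions. By convexity, $\theta u$ with $0<\theta\le1$ and convex combinations of time translates of solutions are admissible choices of $\bar v$.

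We freely use the interior and boundary $L^r$ and Schauder estimates, and the following form of the weak Harnack inequality (see \cite{Li}). If the drift is bounded, a nonnegative supersolution which is at least $1$ on half of a given cylinder is bounded below by a positive constant on any given compact set lying at later times in a connected cylindrical domain.

\begin{lem}\label{barrier}
There exist $\eps_0,r_0>0$, depending only on $p,\Omega$, with the following property. Let $x_0\in\pO$, $r\le r_0$, $a\ge0$. Let $v\in C(\overline{Q_r})$ be a subsolution with $v\le0$ on $\pO$ and $v\le a+\eps_0r^{1-\beta}$ in $Q_r$. Then
$$v\le a+r^{-\beta}d\quad\hbox{ in }Q_{r/2}.$$
If a solution satisfies $u\le\eps_0r^{1-\beta}$ in $Q_r(t_0,x_0)$, then $(t_0,x_0)$ is regular and $|\nabla u|\le Cr^{-\beta}$ in $Q_{r/4}$. Here $C$ depends only on $p$, $\Omega$, $\|u_0\|_{C^1}$ and the constant in \eqref{basic}.
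\end{lem}

\begin{proof}
Rescale to $r=1$. If $r_0$ is small, then $|\Delta d|\le1/4$ in $Q_1$. Take a smooth function $\zeta\ge0$, equal to $0$ in $Q_{1/2}$ and to $1$ outside $Q_{3/4}$. For $A$ large, $\Phi=\zeta+A(d-d^2/4)$ satisfies $\Phi_t-\Delta\Phi\ge1$ and has bounded gradient. For $\eps_0\le1/A$ small enough, $a+\eps_0\Phi$ is therefore a supersolution. The first assertion follows by comparison.

Applying it to $u_k$ with $a=0$, we get $|u|\le Cr^{-\beta}d$ in $Q_{r/2}$. Now $u$ solves the linear equation $u_t-\Delta u=p^{-1}b\cdot\nabla u$ with $|b|\le C/d$. Interior estimates on cylinders of radius comparable to $d$ give the gradient bound.
\end{proof}

The next lemma is a form of the regularization result of \cite{PZ}.

\begin{lem}\label{decay}
For each $L>0$ there exists $T(L)$, depending only on $L,p,\Omega$, such that if $\max u_0\le L$, then all boundary points with $t\ge T(L)$ are regular.
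\end{lem}

\begin{proof}
Let $\Omega\subset B_R$. For $\eps$ small, $L-\eps t+\eps(R^2-|x|^2)$ is a supersolution, and it is nonnegative for $t\le L/\eps$. By \eqref{CP}, $u\le\eps R^2$ for $t\ge L/\eps$. We choose $\eps R^2\le\eps_0r_0^{1-\beta}$ and apply Lemma \ref{barrier}.
\end{proof}

\section{The profile in the normal direction}\label{S4}

In this section and the next, $u$ is a fixed solution and $t$ ranges in a compact interval $J\subset(0,\infty)$. Constants may depend on $u$ and $J$. We use estimates on a slightly larger interval without comment.

For $(t,x)\in(0,\infty)\times\pO$, define $h=h(t,x)\in[0,\infty]$ by
$$U'(h)=(\partial_\nu u)_+\ \hbox{ at regular points},\qquad h=0\ \hbox{ at all other points},$$
with the conventions $U'(\infty)=0$ and $U(\infty)=\infty$. We also set
\be\label{Theta}
\Theta=u-U(h)=
\begin{cases}
-\frac1{p-2}(\partial_\nu u)_+^{2-p}\in[-\infty,0)&\hbox{at regular points,}\\
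0&\hbox{at transition points,}\\
u>0&\hbox{at detached points.}
\end{cases}
\ee

\begin{prop}\label{profile}
For $t\in J$, $x\in\pO$ and $0<s\le\delta_0$, we have
\be\label{prof1}
|\nabla u(t,x+s\nu)-U'(s+h(t,x))\,\nu|\le C,
\ee
and consequently
\be\label{prof2}
u(t,x+s\nu)=u(t,x)+\int_0^sU'(z+h(t,x))\,dz+O(s).
\ee
\end{prop}

The leading term in \eqref{prof1} was identified in \cite{FPS} for $t\le T^*$, and in \cite{LL,Ni} for the stationary state constraint problem. We need a bounded remainder, also after $T^*$.

\begin{proof}
{\bf Step 1.} {\it Tangential derivatives.} In the coordinates $(s,x)$,
$$|\nabla v|^2=v_s^2+|\nabla'v|^2,\qquad\Delta v=v_{ss}+(\Delta d)v_s+\Delta'v,$$
where $\nabla'$ and $\Delta'$ are the gradient and the Laplacian of the surfaces $\{d=s\}$. Choose finitely many smooth vector fields $X_j$ on $\pO$ which span every tangent space, and extend them independently of $s$. They commute with $\partial_s$. Put $P=\sum(X_jv)^2$, which is comparable to $|\nabla'v|^2$, and $S^2=\sum|\nabla X_jv|^2$. Then
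$$\big|X_j|\nabla v|^2-2\nabla v\cdot\nabla X_jv\big|\le CP,\qquad|\Delta'v|+|X_j\Delta v-\Delta X_jv|\le C(S+|\nabla v|).$$
If $v_t-\Delta v=f(|\nabla v|)$, with $f=f_k$ or $f(z)=z^p$, and if $\cL_v$ is the corresponding linearized operator, it follows that
\be\label{LX}
|\cL_vX_jv|\le C\big(S+|\nabla v|+f'(|\nabla v|)\sqrt P\big).
\ee

We use a Bernstein argument. Take $v=u_k$ and write $z=|\nabla v|$. By \eqref{LX} and \eqref{fk},
$$\cL_vP\le-2S^2+C\sqrt P\,\big(S+z+f_k'(z)\sqrt P\big)\le C\big(1+z+f_k'(z)\big)(1+P),\qquad \cL_vv\le-\tfrac12zf_k'(z).$$
Consider $Z=\log(1+P)+v$ in $[t_1,t_2]\times\{d\le\delta_0\}$, where $J\subset(t_1,t_2)$ and $0<t_1<T^*$. At a maximum point off the parabolic boundary we have $\nabla\log(1+P)=-\nabla v$, so
$$0\le\cL_vZ\le C\big(1+z+f_k'(z)\big)+z^2-\tfrac12zf_k'(z).$$
By \eqref{fk}, this bounds $z$, hence $P$, at that point, uniformly for large $k$. On the parabolic boundary, $P$ vanishes where $d=0$ and is bounded elsewhere, by Proposition \ref{known}(ii). Since the $u_k$ are uniformly bounded, so is $P$. Letting $k\to\infty$, we get $|\nabla'u|\le C$. Together with \eqref{basic}, this gives
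\be\label{lip}
|u(t,x+s\nu(x))-u(t',x'+s\nu(x'))|\le C(|t-t'|+|x-x'|),\qquad0\le s\le\delta_0.
\ee

{\bf Step 2.} {\it A differential inequality along the normal.} After rescaling a cylinder of radius comparable to $d$ to unit size, $u$ has bounded first derivatives, by \eqref{basic}. Hence $|D^2u|\le Cd^{-1-\beta}$, and \eqref{LX} yields
\be\label{LX2}
|X_ju|\le C,\qquad|\cL X_ju|\le Cd^{-1-\beta}.
\ee
Interior estimates then give $|\nabla X_ju|\le C/d$. Fix $(t,x)$ and let $y(s)=u_s(t,x+s\nu)$. The equation for $u$ implies
\be\label{ode0}
\big|y'+|y|^p\big|\le C\Big(1+|y|+|y|^{p-2}+\sum_j|\nabla X_ju|\Big)\le C/s.
\ee

{\bf Step 3.} {\it A regularity criterion.} Fix $\eps>0$ with $4\eps\le\eps_0$ and $\eps^{p-1}\le\beta/4$. Let $s_0>0$ be small. We claim that if $y(r)\le\eps r^{-\beta}$ for some $r\le s_0$, then $(t,x)$ is regular and
\be\label{ode}
|y(s)|\le C(s+r)^{-\beta},\qquad\big|y'+|y|^p\big|\le\frac C{s+r},\qquad0<s\le s_0,
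\ee
with $C$ independent of $s_0$.

Let $\bar y(s)=\eps(rs)^{-\beta/2}$. At any $s\le r$ where $y=\bar y$, we have by \eqref{ode0}
$$s(y-\bar y)'\ge\bar y\,\big(\tfrac\beta2-s\bar y^{p-1}\big)-C\ge\tfrac\beta4\eps r^{-\beta}-C>0.$$
Since $y(r)\le\bar y(r)$, it follows that $y\le\bar y$ on $(0,r]$. Integrating and using \eqref{lip}, we obtain $u\le u(t,x)+3\eps r^{1-\beta}$ in $Q_r(t,x)$.

Apply Lemma \ref{barrier} to $u_k$ with $a=(u(t,x)-\eps r^{1-\beta})_+$, and let $k\to\infty$. We find $u(t,x)\le a$, which forces $u(t,x)=0$. By the same lemma, $(t,x)$ is regular and $|\nabla u|\le Cr^{-\beta}$ in $Q_{r/4}$. Boundary estimates at scale $r$ give $|D^2u|\le Cr^{-1-\beta}$ in $Q_{r/8}$. Since $X_ju=0$ on $\pO$, they also give $|\nabla X_ju|\le C/r$ in $Q_{r/16}$, by \eqref{LX}. With \eqref{basic} and \eqref{ode0}, this proves \eqref{ode}.

\smallskip
{\bf Step 4.} {\it Integration.} Let $\rho$ be the largest $r\in(0,s_0]$ with $y(r)\le\eps r^{-\beta}$, and let $\rho=0$ if there is none. If $\rho=s_0$, then $y$ and $U'(h)$ are bounded and \eqref{prof1} is clear.

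Assume $\rho<s_0$. Then \eqref{ode} holds with $r=\rho$, and $y\ge\eps s^{-\beta}$ on $(\rho,s_0]$. If $\rho>0$, then $y(\rho)=\eps\rho^{-\beta}$ and $y'\le C/\rho$. Hence $y\ge\frac\eps2\rho^{-\beta}$ on $(0,\rho]$, provided $s_0$ is small. So in all cases $y$ is comparable to $(s+\rho)^{-\beta}$.

In particular $y^{1-p}(0_+)=(p-1)h$, and $h$ is comparable to $\rho$. (If $\rho=0$, the point is not regular, so $h=0$.) By \eqref{ode},
$$|(y^{1-p})'-(p-1)|\le C(s+\rho)^\beta,\quad\hbox{ hence }\quad y^{1-p}=(p-1)(s+h)+O\big((s+\rho)^{1+\beta}\big).$$
The mean value theorem for $z\mapsto z^{-\beta}$ gives $y=U'(s+h)+O(1)$. Since $\nabla'u$ is bounded, and $\nabla u$ is bounded for $d\ge s_0$, \eqref{prof1} follows.
\end{proof}

\begin{lem}\label{hsmall}
For each $C_0>0$ there exists $C>0$ with the following property. If $t\in J$, $x\in\pO$, $u(t,x)=0$ and $u(t,x+s\nu)\ge U(s)-C_0s$ for some $s\in(0,1/C]$, then $U(h(t,x))\le Cs$.
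\end{lem}

\begin{proof}
Since $U$ is concave and $zU'(z)=(1-\beta)U(z)$, we have
$$\int_0^sU'(z+h)\,dz\le U(s)-\beta U(\min(h,s)).$$
By \eqref{prof2}, $U(\min(h,s))\le Cs$. As $U(s)/s\to\infty$ when $s\to0$, the minimum is $h$ for small $s$.
\end{proof}

Let $(t_0,x_0)$ be a transition point, let $x\in\pO$, and assume that $\tau=|t-t_0|+|x-x_0|$ is small. By \eqref{prof2} and \eqref{lip}, $u(t,x+\tau\nu)\ge U(\tau)-C\tau$. Either $h(t,x)=0$ or Lemma \ref{hsmall} applies, and so
\be\label{hbound}
h(t,x)\le C\tau^{1/(1-\beta)}.
\ee

\section{Behavior near a transition point}\label{S5}

\begin{prop}\label{trans}
There exists $\alpha>0$ such that, at each transition point $(t_0,x_0)$ with $t_0\in J$,
\be\label{expand}
\Theta(t,x)=\ell\,(t-t_0)+\xi\cdot(x-x_0)+O\big((|t-t_0|+|x-x_0|)^{1+\alpha}\big)
\ee
as $(t,x)\to(t_0,x_0)$ with $x\in\pO$. The remainder is uniform with respect to the transition point, and the number $\ell$ and the tangent vector $\xi$ depend continuously on it. If $u_t>0$ (resp.\ $u_t<0$) in some $Q_r(t_0,x_0)$, then $\ell>0$ (resp.\ $\ell<0$).
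\end{prop}

The proof rests on the fact that, outside a thin cusp, $b$ is close to $(1+\beta)\nabla d/d$. An inward drift of this size prevents the boundary from being felt, as is familiar in state constraint problems (cf.~\cite{LL,Ni}). We fix
$$m=\frac1{1-\beta^2}<m'<\frac1{1-\beta},\qquad\gamma=\frac\beta2,\qquad\vartheta=\min\{(m'-1)\gamma,\,1-\beta\},$$
and we set
$$\varrho=\big(|t-t_0|^2+|x-x_0|^2\big)^{1/2},\qquad\Psi_0=\big(\varrho^{m'}/d\big)^\gamma.$$

\begin{lem}\label{linear}
Let $(t_0,x_0)$ be a transition point and let $r_1>0$ be small. Assume that $w\in C^{1,2}(Q_{r_1})$ satisfies $|w|\le1$ and $|\cL w|\le d^{\vartheta-2}$.
\begin{itemize}
\item[(i)] There exists $\ell\in\R$ such that $|w-\ell|\le C(\varrho^\alpha+\Psi_0)$ in $Q_{r_1}$, where $C,\alpha>0$ do not depend on $w$ or on the transition point.
\item[(ii)] If $\cL w=0$ and $w>0$, then $\ell>0$.
\end{itemize}
\end{lem}

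\begin{proof}
{\bf Step 1.} {\it Barriers.} Let $D_r=Q_r\cap\{d>\varrho^{m'}\}$ and $\Gamma_r=Q_r\cap\{d=\varrho^{m'}\}$. The closure of $D_r$ meets $\R\times\pO$ only at $(t_0,x_0)$. By \eqref{hbound} and \eqref{prof1},
$$d\,b=(1+\beta)\nabla d+o(1)\quad\hbox{ in }D_r,\ \hbox{ as }r\to0,$$
uniformly with respect to the transition point. For small $r$ we thus have, in $D_r$,
\be\label{dbar}
\cL d^{-\gamma}\ge cd^{-\gamma-2},\qquad\cL(-d^\vartheta)\ge cd^{\vartheta-2},\qquad\cL d\le-1/d.
\ee
Since $d\le\varrho$ and $|b|\le C/d$, the product rule gives $\cL\Psi_0\ge d^{-2}\Psi_0\,(c-Cd/\varrho)$. The right hand side is negative only if $d$ is comparable to $\varrho$, and then $\Psi_0\le Cd^\vartheta$. Consequently, for $A$ large,
$$\Psi:=\Psi_0-Ad^\vartheta\quad\hbox{ satisfies }\quad\cL\Psi\ge d^{\vartheta-2}\ \hbox{ in }D_r.$$
Note that $\Psi_0=1$ on $\Gamma_r$, and that $\Psi(t_0,x_0+s\nu)\to0$ as $s\to0$. From now on $r$ is so small that $Ar^\vartheta\le1/8$.

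\smallskip
{\bf Step 2.} {\it Propagation of positivity.} We claim that there exists $\eps\in(0,1/4)$ with the following property. Put $E_r=Q_{r/2}\cap\{d\ge\eps r\}$. If $z\ge0$ and $\cL z\ge0$ in $D_r$, and if $z\ge\kappa>0$ on $\Gamma_r\cup E_r$, then
\be\label{prop}
z\ge\kappa/4\quad\hbox{ in }D_{r/8}.
\ee
Indeed, in $D_{r/2}\cap\{d<\eps r\}$ consider
$$\underline z=\frac12+\frac d{2\eps r}-\frac{4|x-x_0|^2}{r^2}-\frac{16(t-t_0)^2}{r^4}.$$
By \eqref{dbar}, $\cL\underline z\le(C-\frac1{2\eps})(rd)^{-1}\le0$ if $\eps$ is small. Also $\underline z\le1$, and $\underline z\le0$ where $|x-x_0|=r/2$ or $|t-t_0|=r^2/4$. For any $\eta>0$, the function $\eta d^{-\gamma}$ is a strict supersolution which blows up at $(t_0,x_0)$. The maximum principle thus gives $z+\eta d^{-\gamma}\ge\kappa\underline z$. Letting $\eta\to0$, we obtain \eqref{prop}, because $\underline z\ge1/4$ in $Q_{r/8}$.

\smallskip
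{\bf Step 3.} {\it Decay of the oscillation.} Let
$$\overline a(r)=\sup_{D_r}(w-8\Psi),\qquad\underline a(r)=\inf_{D_r}(w+8\Psi),\qquad\omega(r)=\overline a(r)-\underline a(r).$$
Approaching $(t_0,x_0)$ along the normal, we see that $\overline a\ge-1$, $\underline a\le1$ and $\omega\ge0$. Also $\omega\le4$, since $\Psi\ge-1/8$. The functions
$$z_1=\overline a(r)-w+8\Psi,\qquad z_2=w+8\Psi-\underline a(r)$$
are nonnegative supersolutions of $\cL$ in $D_r$, and both exceed $\omega(r)$ on $\Gamma_r$.

For small $r$, the set $Q_r\cap\{d>\eps r/2\}$ is contained in $D_r$. On it we have $|b|\le C/r$ and $z_1+z_2\ge\omega(r)-Cr^\vartheta$. So one of the $z_i$ is at least $\frac12(\omega(r)-Cr^\vartheta)$ on half of the cylinder
$$(t_0-r^2/2,\,t_0-r^2/3)\times B_{r/8}(x_0+\tfrac r2\nu).$$
By the weak Harnack inequality, this $z_i$ is at least $c(\omega(r)-Cr^\vartheta)$ on $E_r$. Then \eqref{prop} yields
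$$\omega(r/8)\le(1-c/4)\,\omega(r)+Cr^\vartheta.$$
Hence $\omega(r)\le Cr^{2\alpha}$ for some $\alpha>0$. If $\ell$ is the common limit of $\overline a$ and $\underline a$, then $|w-\ell|\le Cr^{2\alpha}+8\Psi_0$ in $D_r$. Taking $r=2\sqrt\varrho$ proves (i), the estimate being trivial where $\Psi_0\ge1$.

\smallskip
{\bf Step 4.} {\it Proof of (ii).} Fix a small $r<r_1$ and let $\kappa=\inf_{E_r}w>0$. The function $z=w+\kappa(\Psi+Ar^\vartheta)$ satisfies the assumptions of Step 2. Letting $(t,x)\to(t_0,x_0)$ along the normal in \eqref{prop}, we get $\ell+\kappa/8\ge\kappa/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trans}]
Let $\tau=|t-t_0|+|x-x_0|$ and $s=\tau^m$. Define $g_s(t,x)=u(t,x+s\nu(x))$. By \eqref{prof2} and \eqref{hbound},
$$g_s(t,x)=\Theta(t,x)+U(s+h)+O(s)=\Theta(t,x)+U(s)+O(s+hs^{-\beta}).$$
Since $\frac1{1-\beta}-m\beta=m$, the error is $O(\tau^m)$. Therefore
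\be\label{Thg}
\Theta(t,x)=g_s(t,x)-g_s(t_0,x_0)+O(\tau^m),\qquad m>1.
\ee

The derivatives $\partial_tg_s$ and $X_jg_s$ are the values of $u_t$ and $X_ju$ on $\{d=s\}$. By \eqref{basic} and \eqref{LX2}, Lemma \ref{linear} applies to fixed multiples of these functions. On $\{d=\tau^m,\ \varrho\le C\tau\}$ we have $\Psi_0\le C\tau^{(m'-m)\gamma}$. So on this set they differ from their limits by $O(\tau^\alpha)$, with a smaller $\alpha>0$. With \eqref{Thg}, this proves \eqref{expand}, where
$$\ell=\lim_{s\to0}u_t(t_0,x_0+s\nu)$$
and $\xi$ is determined by the corresponding limits of the $X_ju$. These limits are uniform with respect to the transition point, so $\ell$ and $\xi$ are continuous. The last assertion is Lemma \ref{linear}(ii), applied to a multiple of $u_t$.
\end{proof}

\begin{lem}\label{count}
Let $0<t_1<t_2$. Assume that all boundary points are regular at time $t_1$ and detached at time $t_2$, and that $\ell>0$ at every transition point in between. Then the transition points in $[t_1,t_2]\times\pO$ form the graph of a function $T\in C^1(\pO)$. The points below it are regular and the points above it are detached. Moreover, $x\mapsto\ell(T(x),x)$ is continuous and
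\be\label{lin}
\Theta(t,x)\sim\ell(T(x),x)\,(t-T(x))\quad\hbox{ as $t\to T(x)$, uniformly in $x$.}
\ee
The same holds with ``regular'' and ``detached'' exchanged, if $\ell<0$.
\end{lem}

\begin{proof}
The sets of regular and of detached points are open and disjoint. Fix $x$. By connectedness, there is a transition time in $(t_1,t_2)$. By \eqref{Theta} and \eqref{expand}, each transition time is immediately preceded by regular times and immediately followed by detached times. So transition times are isolated, and two of them cannot be consecutive. Hence there is exactly one, $T(x)$.

The function $T$ is continuous, since its graph is closed. Inserting $\Theta(T(x),x)=0$ into \eqref{expand}, we see that $T$ is differentiable, with continuous gradient $-\xi/\ell$. Finally, \eqref{lin} follows from \eqref{expand}.
\end{proof}

\section{A Harnack inequality and total loss of boundary conditions}\label{S6}

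An interior inequality of the following additive type is proved in \cite{ChS}. We need it up to the boundary. The proof uses explicit subsolutions, in the spirit of \cite{CaS}.

\begin{lem}\label{harnack}
There exists $C_0=C_0(p,\Omega)$ such that every solution satisfies
\be\label{H}
u(t_1,y)\le u(t_2,x)+C_0\big(|x-y|^q\tau^{-\beta}+\tau^{(1-\beta)/2}\big)
\ee
for all $x,y\in\oO$ and $t_1\ge0$, whenever $\tau=t_2-t_1\in(0,1]$.
\end{lem}

\begin{proof}
Let $g(z)=A(1-|z|^2)^{1-\beta}$ for $|z|\le1$. Since $p\beta=1+\beta$, we have $\Delta g+\frac12|\nabla g|^p\ge-C$ in $B_1$ when $A$ is large.

Consider moving balls $\overline B_{\rho(t)}(\xi(t))\subset\Omega$, for $t_1<t<t_2$. We assume that $\rho>0$ and $\xi$ are piecewise $C^1$, that $\rho\to0$ at both ends, and that $\xi$ goes from $y$ to $x$. Set
$$E=\rho^{-q}+|\rho'|^q+|\xi'|^q,\qquad\underline v=\rho^{1-\beta}g(z)-C'\int_{t_1}^tE,\qquad z=\frac{x'-\xi(t)}{\rho(t)},$$
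where $x'$ is the space variable. By Young's inequality,
$$\partial_t\big(\rho^{1-\beta}g(z)\big)=\rho^{-\beta}\big[(1-\beta)\rho'g-(\xi'+\rho'z)\cdot\nabla g\big]\le\tfrac12\rho^{-q}|\nabla g|^p+CE.$$
So $\underline v$ is a subsolution in the moving ball if $C'$ is large. The function $u-\underline v$ cannot attain its minimum over the closed ball on the sphere, because $u$ is $C^1$ there and $g$ has infinite inward slope. By the maximum principle, this minimum is nondecreasing in $t$. Letting $t$ tend to $t_1$ and to $t_2$, we get
$$u(t_1,y)\le u(t_2,x)+C'\int_{t_1}^{t_2}E\,dt.$$

It remains to choose the balls. Let $Y$ be a smooth vector field on $\oO$, equal to $2\nabla d$ near $\pO$, such that $\overline B_\rho(x'+\rho Y(x'))\subset\Omega$ for all $x'\in\oO$ and $0<\rho\le c$. Let $\xi_0$ be a path in $\oO$ from $y$ to $x$, with speed at most $C|x-y|/\tau$. We take
$$\rho=c\min(t-t_1,t_2-t)^{1/2},\qquad\xi=\xi_0+\rho Y(\xi_0).$$
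Since $q<2$, the integral of $E$ is at most $C(|x-y|^q\tau^{-\beta}+\tau^{(1-\beta)/2})$.
\end{proof}

Let $M=\max u_0$. Since $\max u(t)$ is nonincreasing, \eqref{H} provides $C_1=C_1(p,\Omega)$ such that
\begin{align}
\min u(t)&\ge M-C_1t^{-\beta}, && 0<t\le1,\label{H1}\\
\max u(t)-C_1\le u&\le\max u(t)\quad\hbox{ on }[t,t+1]\times\oO, && t\ge1.\label{H2}
\end{align}
By iteration, $\min u(t)\ge M-C_1(t+1)$ for $t\ge1$. Assume $M>6C_1$ and define
$$\bar t=(2C_1/M)^{p-1},\qquad T^c=\inf\{t\ge1;\ \textstyle\min_{\pO}u(t)=0\}.$$
Then $T^c$ is finite by Lemma \ref{decay}, and
\be\label{total}
T^c\ge M/C_1-1,\qquad\hbox{all points of $[\bar t,T^c)\times\pO$ are detached.}
\ee

\section{Behavior near the blow-up time}\label{S7}

This section contains the main step in the proof of Theorem \ref{thm1}.

\begin{prop}\label{early}
For each $A>0$ there exists $K_0=K_0(p,\Omega,A)$ with the following property. Let $u_0\in X\cap C^2(\oO)$ and $\|u_0\|_{C^2(\oO)}\le K$, where $K\ge K_0$. If $(t_0,x_0)$ is a transition point with $t_0\le AK^{1-p}$, then $u_t>0$ in some $Q_r(t_0,x_0)$.
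\end{prop}

Comparing $u_t$ with a function of $u$ is a classical device for blow-up rates \cite{FM}, used for \eqref{VHJ} in \cite{GH,AS}. In those works $u_t\ge0$ is an assumption. Here it is the conclusion, and the obstacle is that $u$ may be very large at points very close to $x_0$. We shall see that $u-\sigma u_t$ lags behind $u$ by a fixed fraction of $t_0$, and therefore does not feel such points.

\begin{proof}
{\bf Step 1.} {\it Rescaling.} Put $r=\sqrt{t_0}$. Replace $u$ by $r^{\beta-1}u(r^2t,x_0+rx)$ and $\Omega$ by $r^{-1}(\Omega-x_0)$, keeping the same notation. The transition point becomes $(1,0)$. For $K_0$ large we have $r\le\min(r_0,1)$. So Lemma \ref{barrier} (for radii at most $1$) and Lemma \ref{harnack} hold in the new variables, with the same constants.

Let $\eta=Kr^{1+\beta}$. Since $t_0\le AK^{1-p}$, we have
\be\label{eta}
\eta\le A^{q/2}K^{1-p/2},\qquad\eta\,(\operatorname{diam}\Omega)^{1-\beta}\le CA^\beta,
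\ee
where $\Omega$ is the rescaled domain and $C$ depends only on the original one. In particular $\eta\to0$ as $K\to\infty$. The rescaled data satisfy $\Delta u_0\ge-n\eta$ and
\be\label{taylor}
u_0(x)\le u_0(y)+|\nabla u_0(x)|\,|x-y|+C\eta|x-y|^2,\qquad x,y\in\oO.
\ee
The function $u_0-n\eta t$ is a subsolution, so $u(\theta)\ge u_0-n\eta\theta$ for $\theta>0$. By \eqref{CP}, $u(t+\theta)\ge u(t)-n\eta\theta$. Hence $u_t\ge-n\eta$.

\smallskip
{\bf Step 2.} {\it The subsolution.} Let $\sigma\ge1$, to be chosen, and assume $n\sigma\eta\le1$. Set
$$v_k=u_k-\sigma\,\partial_tu_k.$$
Then $v_k=0$ on $\pO$ for $t>0$. By the convexity of $F_k$,
$$\partial_tv_k-\Delta v_k=F_k(\nabla u_k)-\sigma\nabla F_k(\nabla u_k)\cdot\nabla\partial_tu_k\le F_k(\nabla v_k)\le|\nabla v_k|^p.$$
So $v_k$ is a subsolution. We claim that, for $k$ large,
\be\label{init}
\limsup_{t\to0}\,\max_{\oO}\,(v_k(t)-v_0)\le0,\qquad\hbox{where }\ v_0:=n\sigma\eta+\big(u_0-\sigma|\nabla u_0|^p\big)_+.
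\ee
Indeed, $u_k=u$ for small $t$. Since $u_0\in C^2$, interior regularity gives $u_t\to\Delta u_0+|\nabla u_0|^p$ locally uniformly in $\Omega$ as $t\to0$. Near $\pO$ we use instead $v_k\le u+n\sigma\eta$ and the continuity of $u$. This proves \eqref{init}, which allows us to compare $v_k$ with supersolutions lying above $v_0$ at $t=0$.

By \eqref{taylor} and Young's inequality,
\be\label{v0}
v_0(x)\le(u_0(y))_++n\sigma\eta+\sigma^{-\beta}|x-y|^q+C\eta|x-y|^2,\qquad x,y\in\oO.
\ee

{\bf Step 3.} {\it A time lag.} In this step, all constants depend only on $A$, $p$ and the original domain. They do not depend on $\sigma$. By \eqref{v0} and \eqref{eta}, there exists $A_1\ge1$ such that
$$v_0(x)\le(u_0(y))_++1+A_1|x-y|^q.$$
Define $\theta\in(0,1)$ by $1/\theta=4n+4^pA_1^{p-1}$. For each $y\in\oO$, the function
$$(u_0(y))_++1+A_1(1+t/\theta)\big(1+|x-y|^2\big)^{q/2}$$
is a positive supersolution for $0\le t\le\theta$, as one checks using $p(q-1)=q$. Comparing with $v_k$ and taking $x=y$, we get
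\be\label{lag0}
v_k(t,\cdot)\le(u_0)_++3A_1,\qquad0<t\le\theta.
\ee

Let $G(z)=\log(1+e^z)$, so that $z_+\le G(z)\le z_++1$ and $G''=G'(1-G')$. Since $(G')^p\le(G')^2$,
$$\cP\,G(u)\ge G'(1-G')\big(|\nabla u|^p-|\nabla u|^2\big)\ge-1.$$
Thus $G(u)+t+3A_1$ is a positive supersolution. By \eqref{lag0}, it lies above $v_k(\theta+\cdot)$ at $t=0$, and so
\be\label{lag}
v_k(\theta+t,\cdot)\le(u(t,\cdot))_++t+3A_1+1,\qquad t\ge0.
\ee

Now we use the fact that $u(1,0)=0$. By \eqref{H}, $u(t,x)\le C(1+|x|^q)$ for $0\le t\le1-\theta/2$. With \eqref{lag0} and \eqref{lag}, this gives a constant $A_2$ such that
\be\label{growth}
v_k(t,x)\le A_2(1+|x|^q),\qquad0<t\le1+\theta/2.
\ee
The gain is that this bound holds beyond the transition time.

\smallskip
{\bf Step 4.} {\it Local smallness.} Put $\rho=\sqrt{\theta/2}$ and $\eps=\frac12\eps_0\rho^{1-\beta}$. Define
$$R(t)=R_0e^{-\kappa t},\qquad a(t)=2A_2R(t)^{q-2},\qquad\Phi=\eps+a(t)|x|^2+2n\int_0^ta,$$
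where $(1-\beta)\kappa=2^p(2A_2)^{p-1}$. Since $(2-q)(p-1)=p-2$, we have for $|x|\le R(t)$
$$\cP\Phi=a'|x|^2-(2a|x|)^p\ge a|x|^2\big[(1-\beta)\kappa-2^pa^{p-1}R^{p-2}\big]=0.$$

We now fix the remaining parameters, in this order.
\begin{itemize}
\item[-] We take $R_0$ so large that $R(2)\ge1$ and $(4n+1)a(2)\le\eps$.
\item[-] We take $\sigma\ge1$ so large that $\sigma^{-\beta}R_0^q\le\eps/2$.
\item[-] Using \eqref{eta}, we take $K_0$ so large that $(n\sigma+CR_0^2)\eta\le\min(1,\eps/2)$, with $C$ as in \eqref{v0}.
\end{itemize}
By \eqref{v0} with $y=0$, we have $v_0\le\eps\le\Phi(0,\cdot)$ for $|x|\le R_0$. By \eqref{growth}, $v_k\le2A_2R(t)^q\le\Phi$ for $|x|=R(t)$. Also $v_k=0\le\Phi$ on $\pO$. Comparison in $\{x\in\Omega,\ |x|<R(t),\ 0<t\le1+\theta/2\}$ yields
$$v_k\le\Phi\le2\eps=\eps_0\rho^{1-\beta}\quad\hbox{ in }Q_\rho(1,0).$$

{\bf Step 5.} {\it Conclusion.} By Lemma \ref{barrier}, $v_k\le\rho^{-\beta}d$ in $Q_{\rho/2}(1,0)$. Letting $k\to\infty$, we obtain
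$$\sigma u_t\ge u-\rho^{-\beta}d\quad\hbox{ in }Q_{\rho/2}(1,0).$$
On the other hand, \eqref{prof2} gives $u(t,x+s\nu)\ge s\,(U'(s+h)-C)$, and $h\to0$ at the transition point by \eqref{hbound}. So $u/d\to\infty$ as $(t,x)\to(1,0)$, and $u_t>0$ near this point.
\end{proof}

\section{Recovery of boundary conditions. Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{S8}

In this section, unless otherwise stated, constants depend only on $p$ and $\Omega$. All solutions are assumed to satisfy $M>6C_1$, so that $T^c>5$ by \eqref{total}.

\subsection{The regime of total LBC}

We recall the interior estimate of \cite{SZ} (see also \cite{ChS}). If $u\le L$ solves the equation in $(0,T)\times B_R$, then
$$|\nabla u|\le C(n,p)\big(R^{-\beta}+R^{-1}+t^{-1/p}\big)(L+1-u)\quad\hbox{ in }(0,T)\times B_{R/2}.$$
By \eqref{H2}, this gives $|\nabla u|\le C/d$ for $t\ge3/2$. Applying interior estimates to $\cL u_{x_i}=0$ on cylinders of radius $cd^{p-1}$, we deduce that
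\be\label{int}
|\nabla u|\le C/d,\qquad|u_t|\le Cd^{-p},\qquad t\ge2.
\ee
In the same way, $\nabla u(t)$ is bounded in $C^{1,1/2}$ on each compact subset of $\Omega$, uniformly for $t\ge2$ and for all solutions.

\begin{lem}\label{collar}
There exist $\delta_1,C_2>0$ with the following property. Let $[t_1,t_2]\subset[2,T^c)$ and $\tau=t_2-t_1\le1$. Let $w\in C^{1,2}([t_1,t_2]\times\Omega)$ be bounded, with $\cL w\le0$ and $w(t_1)\le S$. Then $w\le S$. If in addition $\delta\le\delta_1$, $S'\le S$ and $w\le S'$ on $[t_1,t_2]\times\{d\ge\delta\}$, then
$$w(t_2)\le S'+C_2\,\delta^q\tau^{-1}(S-S').$$
\end{lem}

\begin{proof}
On $[t_1,t_2]\times\pO$ we have $h=0$. By \eqref{prof1}, $\cL d^{-\gamma}>0$ near $\pO$. Extending $d^{-\gamma}$ inside $\Omega$ and adding a large multiple of $t$ (depending on $u$), we obtain a positive supersolution of $\cL$ which blows up on $\pO$. So the maximum principle for bounded functions holds without any condition on $\pO$. In particular $w\le S$.

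Let $\varphi=\frac12U(d)$ and $V=\varphi+\max u(t_1)-u$. By \eqref{H2}, $0\le V\le C$. By Young's inequality,
$$\cL V=-\Delta\varphi-b\cdot\nabla\varphi+(p-1)|\nabla u|^p\ge-\Delta\varphi-|\nabla\varphi|^p\ge cd^{-q}$$
for $d\le\delta_1$, if $\delta_1$ is small. It remains to compare $w$, in $\{d<\delta\}$, with the supersolution
$$S'+(S-S')\Big(1-\frac{t-t_1}\tau+\frac{\delta^q}{c\,\tau}V\Big).\qedhere$$
\end{proof}

\begin{lem}\label{utbound}
We have $|u_t|\le C$ in $[3,T^c)\times\Omega$.
\end{lem}

\begin{proof}
Let $S(t)=\|u_t(t)\|_\infty$. We apply Lemma \ref{collar} to $\pm u_t$, with $\delta=c\tau^{1/q}$ and $c$ small. By \eqref{int},
$$S(t_2)\le C\tau^{1-p}+2^{-p}S(t_1).$$
For $t_j=2+2^{-j}$, this reads $S(t_j)\le C2^{j(p-1)}+2^{-p}S(t_{j+1})$. Since $S$ is bounded on $[2,3]$ by \eqref{basic}, iteration gives $S(3)\le C\sum_j2^{-j}$. Finally, $S$ is nonincreasing on $[3,T^c)$ by Lemma \ref{collar}.
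\end{proof}

The next lemma is a mixing argument of Doeblin type.

\begin{lem}\label{mix}
There exists $\mu>0$ with the following property. Let $u,\tilde u$ be solutions, with first contact times $T^c,\tilde T^c$. If $t\le T^c$, $\tilde t\le\tilde T^c$ and $j\ge0$ is an integer with $\min(t,\tilde t)-j\ge2$, then
$$\osc_\Omega\big(u(t)-\tilde u(\tilde t)\big)\le e^{-\mu j}\osc_\Omega\big(u(t-j)-\tilde u(\tilde t-j)\big).$$
\end{lem}

\begin{proof}
By induction and continuity we may assume $j=1$, $t<T^c$ and $\tilde t<\tilde T^c$. Let $w(s)=u(t-1+s)-\tilde u(\tilde t-1+s)$ for $0\le s\le1$. By convexity, $\cL w\le0$ and $\tilde\cL(-w)\le0$, where $\tilde\cL$ is the linearized operator at $\tilde u$. After an affine normalization we may assume $0\le w(0)\le1$. Then $0\le w\le1$ by Lemma \ref{collar}.

Fix a ball $B\Subset\Omega$, and fix $\delta\le\delta_1$ with $4C_2\delta^q\le1$ and $B\subset\{d>\delta\}$. Exchanging $u$ and $\tilde u$ if necessary, we may assume that $w\le1/2$ on half of $(1/8,1/4)\times B$. By \eqref{int} and the weak Harnack inequality for $1-w$, we have $w\le1-c$ on $[1/2,1]\times\{d\ge\delta\}$. Lemma \ref{collar} on $[1/2,1]$ then gives $w(1)\le1-c/2$.
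\end{proof}

\begin{prop}\label{erg}
There exist $c_*>0$ and $\psi\in C(\oO)\cap C^2(\Omega)$, with $\Delta\psi+|\nabla\psi|^p=-c_*$ and $\min_{\pO}\psi=0$, such that, after decreasing $\mu$,
\be\label{ergest}
\|u_t(t)+c_*\|_\infty+\|u(t)-\psi-c_*(T^c-t)\|_\infty\le Ce^{-\mu t},\qquad3\le t\le T^c.
\ee
Moreover $|T^c-M/c_*|\le C$.
\end{prop}

\begin{proof}
By Lemma \ref{mix} and \eqref{H2},
$$\osc_\Omega\big(u(t)-\tilde u(\tilde t)\big)\le Ce^{-\mu\min(t,\tilde t)},\qquad3\le t\le T^c,\quad3\le\tilde t\le\tilde T^c.$$
Applying Lemma \ref{mix} to $u(t+\theta)$ and $u(t)$, using Lemma \ref{utbound} and letting $\theta\to0$, we also get
\be\label{oscut}
\osc_\Omega u_t(t)\le Ce^{-\mu t},\qquad3\le t\le T^c.
\ee

By \eqref{total}, there are solutions with arbitrarily large $T^c$. All the functions $u(T^c)$ have minimum $0$ on $\pO$. So they converge uniformly, as $T^c\to\infty$, to a function $\psi$ with $\min_{\pO}\psi=0$, and
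$$\osc_\Omega(u(t)-\psi)\le Ce^{-\mu t},\qquad\|u(T^c)-\psi\|_\infty\le Ce^{-\mu T^c}.$$
By the interior bounds after \eqref{int}, the convergence holds in $C^2_{loc}(\Omega)$. Hence, by \eqref{oscut}, $\Delta\psi+|\nabla\psi|^p$ is a constant, which we call $-c_*$.

On a fixed ball, interpolation with the same bounds shows that the first and second derivatives of $u(t)-\psi$ are $O(e^{-\mu t})$, with a smaller $\mu$. So $|u_t+c_*|\le Ce^{-\mu t}$ on that ball, and then in $\Omega$ by \eqref{oscut}. Integrating over $[t,T^c]$ completes the proof of \eqref{ergest}.

At $t=3$, since $u(3)=M+O(1)$, \eqref{ergest} gives $c_*(T^c-3)=M+O(1)$. Taking $M$ large shows that $c_*>0$, and the last assertion follows.
\end{proof}

\subsection{Behavior near the reconnection time}

\begin{proof}[Proof of Theorem \ref{thm2}]
{\bf Step 1.} {\it The sign of $u_t$.} By \eqref{ergest}, there exists $T_0\ge3$ such that
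\be\label{neg}
u_t\le-c_*/2\quad\hbox{ in }[T_0,T^c]\times\Omega.
\ee
We take $M_0$ so large that $T^c\ge T_0+2$, and we put $t_1=T^c-1$. Then $0<u(t_1)\le C$ in $\oO$. Hence $u(t_1+\theta)\le(1-c\theta)u(t_1)$ for small $\theta>0$. By \eqref{CP}, this inequality persists at later times, so $u_t\le-cu$ for $t\ge t_1$. Since $u>0$ in $\Omega$ by the strong maximum principle, we conclude that $u_t<0$ in $[T_0,\infty)\times\Omega$.

\smallskip
{\bf Step 2.} {\it Proof of (i).} By \eqref{total}, every transition point with $t\ge\bar t$ has $t\ge T^c$. So it has $\ell<0$, by Step 1 and Proposition \ref{trans}. For large $t$ all points are regular, by Lemma \ref{decay}. Lemma \ref{count} now provides $T_2\in C^1(\pO)$, with $\min T_2=T^c$ and $\max T_2=T^r$. In view of \eqref{Theta}, \eqref{lin} gives \eqref{r3} and \eqref{r4}, with $\ell_2(x)=-\ell(T_2(x),x)$.

By \eqref{prof1}, we have $\|\nabla u(t)\|_\infty=\max_{\pO}\partial_\nu u(t)+O(1)$ as $t\to T^r_+$, with a constant depending on $u$. For each $\eps>0$, $\partial_\nu u(t,x)$ stays bounded on $\{T_2\le T^r-\eps\}$, by compactness. On the rest of $\pO$ we use \eqref{r4}, the inequality $t-T_2(x)\ge t-T^r$ and the continuity of $\ell_2$. Letting $\eps\to0$ gives the upper bound in \eqref{r6}. The lower bound is \eqref{r4} at a point where $T_2=T^r$ and $\ell_2=L_2$.

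\smallskip
{\bf Step 3.} {\it Proof of (ii).} Let $u,\tilde u$ be two solutions as in the theorem, and let $\eta=e^{-\mu\min(T^c,\tilde T^c)}$. By \eqref{ergest} and \eqref{CP},
$$\|u(T^c+t)-\tilde u(\tilde T^c+t)\|_\infty\le C\eta,\qquad t\ge-1.$$
So $u(T^c+\cdot)$ converges uniformly on $[0,\infty)\times\oO$, as $M\to\infty$, to a function $W$ with $W(0)=\psi$. We extend $W$ by $\psi-c_*t$ for $t\le0$.

By \eqref{neg}, we have $u(T^c-1+\theta)\le\tilde u(\tilde T^c-1)$ with $\theta=C\eta$; here $\theta\le1$ if $M_0$ is large. By \eqref{CP}, $u(T^c+\theta+t)\le\tilde u(\tilde T^c+t)$ for $t\ge-1$. This implies
$$T_2-T^c\le\tilde T_2-\tilde T^c+C\eta\quad\hbox{ on }\pO.$$
Exchanging the two solutions, we see that $T_2-T^c$ converges uniformly to a function $\tau_*$. Letting $\tilde T^c\to\infty$ and using Proposition \ref{erg}, we obtain all the estimates in (ii), with a smaller $\mu$.

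\smallskip
{\bf Step 4.} {\it Proof of \eqref{Tr}.} Let $u^\lambda$ be the solution with data $\lambda\phi$, and put $a(\lambda)=c_*T^c(\lambda)-\lambda\max\phi$. This function is bounded for large $\lambda$. For $\lambda'>\lambda$, \eqref{CP} gives
$$u^{\lambda'}\le u^\lambda+(\lambda'-\lambda)\max\phi.$$
We evaluate this at $t=T^c(\lambda)$, for $\lambda'$ so large that $T^c(\lambda')\ge t$. By \eqref{ergest}, $a(\lambda')\le a(\lambda)+Ce^{-\mu T^c(\lambda)}$. Letting $\lambda'\to\infty$ and then $\lambda\to\infty$, we find that $a$ has a limit. Since $T^r=T^c+\max\tau_*+o(1)$, \eqref{Tr} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $K=\Lambda M$ and $A=(2C_1\Lambda)^{p-1}$, so that $\bar t=AK^{1-p}$. Choose $M_1\ge M_0$ with $\Lambda M_1\ge K_0(p,\Omega,A)$.

All boundary points are regular for $t<T^*$, and they are all detached at time $\bar t$. By Propositions \ref{early} and \ref{trans}, every transition point in between has $\ell>0$. Lemma \ref{count} provides $T_1\in C^1(\pO)$ with $T_1<\bar t$ and $\min T_1=T^*$. It also gives \eqref{r1} and \eqref{r2}, with $\ell_1(x)=\ell(T_1(x),x)$. Estimate \eqref{r5} follows from \eqref{r1} in the same way as \eqref{r6} follows from \eqref{r4}.

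The behavior for $t\ge\bar t$ is given by Theorem \ref{thm2}(i). Finally, assertion (iv) is Proposition \ref{profile} with $h=0$.
\end{proof}

\section{GBU without LBC. Proof of Theorem \ref{thm3}}\label{S9}

We use semiconvexity in time, which was observed for $n=1$ in \cite{PS2}. Fix $0<t_1<T^*/2$. By Schauder estimates for $u_t$, the function $u_{tt}$ is bounded in $[t_1/2,3t_1/2]\times\oO$. So the inequality
\be\label{semi}
u(t)\le\tfrac12\big(u(t+\theta)+u(t-\theta)\big)+C\theta^2,\qquad0<\theta\le t_1/2,
\ee
holds at $t=t_1$. The right hand side is a supersolution which is nonnegative on $\pO$. By \eqref{CP}, \eqref{semi} holds for all $t\ge t_1$.

Let $\theta>0$ be small and put $s=\theta^2$. By \eqref{prof2} and our assumptions,
$$u(T,x_0+s\nu)\ge U(s)-Cs,\qquad u(T\pm\theta,x_0+s\nu)\le U(s)+Cs.$$
Combining this with \eqref{semi}, we get $u(T\pm\theta,x_0+s\nu)\ge U(s)-Cs$ for both signs. Lemma \ref{hsmall} gives $U(h(T\pm\theta,x_0))\le C\theta^2$. Since $\partial_\nu u=U'(h)=[(p-2)U(h)]^{-1/(p-2)}$, this is the desired estimate.

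Finally, if $T^*<\infty$, some point of $\{T^*\}\times\pO$ is not regular. For a solution without LBC, this point satisfies the assumptions of the theorem, and the last assertion follows. \qed

\begin{thebibliography}{99}

\bibitem{ABG} N.D. Alikakos, P.W. Bates, C.P. Grant, Blow up for a diffusion-advection equation, {\it Proc. Roy. Soc. Edinburgh Sect. A} 113 (1989), 181--190.

\bibitem{AS} A. Attouchi, Ph. Souplet, Gradient blow-up rates and sharp gradient estimates for diffusive Hamilton-Jacobi equations, {\it Calc. Var. Partial Differential Equations} 59 (2020); arXiv:1912.00626.

\bibitem{BDL} G. Barles, F. Da Lio, On the generalized Dirichlet problem for viscous Hamilton-Jacobi equations, {\it J. Math. Pures Appl.} 83 (2004), 53--75.

\bibitem{CaS} P. Cardaliaguet, L. Silvestre, H\"older continuity to Hamilton-Jacobi equations with superquadratic growth in the gradient and unbounded right-hand side, {\it Comm. Partial Differential Equations} 37 (2012), 1668--1688.

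\bibitem{ChS} L.D. Chabi, Ph. Souplet, Classification of entire and ancient solutions of the diffusive Hamilton-Jacobi equation, arXiv:2507.12214.

\bibitem{FPS} R. Filippucci, P. Pucci, Ph. Souplet, A Liouville-type theorem in a half-space and its applications to the gradient blow-up behavior for superquadratic diffusive Hamilton-Jacobi equations, {\it Comm. Partial Differential Equations} 45 (2020), 321--349.

\bibitem{FM} A. Friedman, B. McLeod, Blow-up of positive solutions of semilinear heat equations, {\it Indiana Univ. Math. J.} 34 (1985), 425--447.

\bibitem{GH} J.-S. Guo, B. Hu, Blowup rate estimates for the heat equation with a nonlinear gradient source term, {\it Discrete Contin. Dyn. Syst.} 20 (2008), 927--937.

\bibitem{LL} J.-M. Lasry, P.-L. Lions, Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints, I, {\it Math. Ann.} 283 (1989), 583--630.

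\bibitem{Li} G.M. Lieberman, {\it Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{MS1} N. Mizoguchi, Ph. Souplet, Singularity formation and regularization at multiple times in the viscous Hamilton-Jacobi equation, arXiv:2007.12114.

\bibitem{MS2} N. Mizoguchi, Ph. Souplet, Complete classification of gradient blow-up and recovery of boundary condition for the viscous Hamilton-Jacobi equation, arXiv:2110.12934.

\bibitem{Ni} S.E. Nikitin, Boundary gradient asymptotics for superquadratic viscous Hamilton-Jacobi equations via optimal control, arXiv:2611.27484.

\bibitem{PS1} A. Porretta, Ph. Souplet, Analysis of the loss of boundary conditions for the diffusive Hamilton-Jacobi equation, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 1913--1923.

\bibitem{PS2} A. Porretta, Ph. Souplet, Blow-up and regularization rates, loss and recovery of boundary conditions for the superquadratic viscous Hamilton-Jacobi equation, {\it J. Math. Pures Appl.} 133 (2020), 66--117; arXiv:1811.01612.

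\bibitem{PZ} A. Porretta, E. Zuazua, Null controllability of viscous Hamilton-Jacobi equations, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 29 (2012), 301--333.

\bibitem{QR} A. Quaas, A. Rodr\'iguez, Loss of boundary conditions for fully nonlinear parabolic equations with superquadratic gradient terms, {\it J. Differential Equations} 264 (2018), 2897--2935.

\bibitem{So} Ph. Souplet, Gradient blow-up for multidimensional nonlinear parabolic equations with general boundary conditions, {\it Differential Integral Equations} 15 (2002), 237--256.

\bibitem{SZ} Ph. Souplet, Q.S. Zhang, Global solutions of inhomogeneous Hamilton-Jacobi equations, {\it J. Anal. Math.} 99 (2006), 355--396.

\bibitem{TT} T. Tabet Tchamba, Large time behavior of solutions of viscous Hamilton-Jacobi equations with superquadratic Hamiltonian, {\it Asymptot. Anal.} 66 (2010), 161--186.

\end{thebibliography}

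\end{document}
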